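# Prediction Errors and Local Lyapunov Exponents: Validity and Accuracy of the Threshold Law

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kennel, Abarbanel and Sidorowich found numerically that the mean logarithmic prediction error of a chaotic system is reproduced, even in saturation, by averaging local expansion factors cut off at the size of the attractor. We prove a corrected form of this law for attractors with a dominant expanding direction along which curves equidistribute exponentially. The error bound holds at every lead time and allows an imperfect predictor. Let $e^{-\rho}$ be the relative initial error. On a mixing hyperbolic attractor with one expanding direction, the law becomes exact as $\rho\to\infty$, for all admissible isotropic perturbations, if and only if two periodic orbits have different largest Lyapunov exponents. Its error is then $O(\rho^{-1/2})$, and this rate is optimal. We compute the leading correction in the nonlattice case, and show that large deviations of the local exponent govern the approach to saturation over a time of order $\rho$. The expansion factor originally proposed is exact in two dimensions and biased in every higher dimension.

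PACS: 05.45.-a, 92.60.Wc

---

A chaotic system can be forecast for a while and no longer. Small errors are amplified by the tangent dynamics, and large ones are confined by the attractor. Kennel, Abarbanel and Sidorowich [1] joined the two regimes in one formula,

$$\log\chi(L)=\mu\big(\min[\log E(x,L)-\rho,\,0]\big),\qquad E(x,L)=\frac1d\sum_{i=1}^d\Lambda_i(x,L).\tag{1}$$

Here $\chi(L)$ is the geometric mean error after $L$ steps, in units of the geometric mean distance between independent points of the attractor. The initial error in these units is $e^{-\rho}$, and $\mu(\cdot)$ averages over the attractor. The $\Lambda_i=e^{L\lambda_i(x,L)}$ are the singular values of the $L$-step Jacobian, and the $\lambda_i(x,L)$ are the local Lyapunov exponents. Both parts of (1) were supported by numerical evidence. To explain why a linear theory should work in saturation, those authors suggested that unusually predictable initial conditions dominate the average.

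In this paper we correct (1), extend it to include model error, and prove it with a bound valid for all $L$. For hyperbolic attractors we then determine when the law is asymptotically exact, its optimal rate of convergence, and its leading correction. We also prove the suggested explanation of the saturation tail.

We begin with the definitions. Let $F$ be a $C^2$ diffeomorphism of an open subset of $\mathbb R^d$ onto its image. Let $N$ be compact with $F(N)\subset\operatorname{int}N$, and let $\mathcal A=\bigcap_nF^n(N)$ be the attractor. We make two assumptions.

**(H1)** On $\mathcal A$ there is a continuous invariant splitting $E^u\oplus E^c$ with $\dim E^u=1$. Writing $S_n(x)=\log\|DF^n|E^u_x\|$, we have for some $a>0$

$$e^{S_n(x)}\ge C^{-1}e^{an},\qquad \|DF^n|E^c_x\|\le Ce^{-an}e^{S_n(x)}.\tag{2}$$

Thus $S_n=\sum_{j<n}S_1\circ F^j$, and $S_n-n\lambda_1(x,n)$ is uniformly bounded. We write $u_x$ for a unit vector in $E^u_x$.

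We use two standard consequences of (H1) [2]. First, every point of $\mathcal A$ lies on a $C^2$ unstable curve contained in $\mathcal A$ and tangent to $E^u$. Second, after shrinking $N$ and reducing $a$, there is a continuous cone field on $N$, with $E^u$ in its interior, that is preserved by every map $G$ sufficiently $C^1$-close to $F$. Vectors $v$ in the cone at $y$ satisfy

$$|DG^n(y)v|\ge C^{-1}\max\big(e^{an},\|DG^n(y)\|\big)\,|v|.\tag{3}$$

A *$K$-curve* is a $C^2$ map $c$ from a compact interval into $N$, with $c'\ne0$ in the cones and $|c''|\le K|c'|^2$. This is a parametrized version of Dolgopyat's standard pairs [3]. We write $\operatorname{av}_t$ for the uniform average over the parameter.

**(H2)** There are a probability measure $\mu$ and a rate $b>0$ such that, for every $K$-curve of length at least $l_0>0$ and every Lipschitz function $h$,

$$\big|\operatorname{av}_t h(F^nc(t))-\mu(h)\big|\le C(K,l_0)\,e^{-bn}\|h\|_{\rm Lip}.\tag{4}$$

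The measure $\mu$ is then invariant and carried by $\mathcal A$. Neither assumption requires $E^c$ to contract.

We call $\mathcal A$ *hyperbolic* if (H1) holds, $E^c$ is uniformly contracted, and $F|\mathcal A$ is topologically mixing. The solenoid and the Plykin attractor are examples. In this case (H2) is classical, with $\mu$ the Sinai–Ruelle–Bowen measure. Indeed, sliding a short curve along stable manifolds turns $dt$ into a Hölder density on an unstable arc and moves its $n$th image by an exponentially small amount. For such densities (4) follows from the Ruelle–Perron–Frobenius theorem [4].

The forecast starts from $x+\epsilon\eta$, where $x$ has law $\mu$ and $\eta$ is independent of $x$. Averages over $\eta$ are written $\langle\cdot\rangle$. The noise is assumed *admissible*: its density is $p(|\eta|)$, where $p$ has bounded variation and vanishes for $|\eta|\ge R$, and it is normalized by $\langle\log|\eta|\rangle=0$. Uniform noise in a ball of the appropriate radius qualifies.

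The predictor $G$ may be any map that satisfies, on a fixed neighborhood of $N$,

$$\|G\|_{C^2}\le B,\qquad \delta:=\sup|G-F|\le B\epsilon .$$

Interpolation gives $\|DG-DF\|\le C\delta^{1/2}$ on $N$. Throughout, $\epsilon$ is small. The positive constants $C,\kappa$ may change from line to line, but never depend on $x$, $L$, $\epsilon$ or $G$.

Put

$$V(z)=\int\log|z-y|\,d\mu(y),\qquad \bar\ell=\mu(V),\qquad U=V-\bar\ell,\qquad \rho=\bar\ell-\log\epsilon .$$

These are finite by Lemma 1 below. The normalized prediction error is

$$\log\chi(L)=\mu\Big(\big\langle\log|G^L(x+\epsilon\eta)-F^L(x)|\big\rangle\Big)-\bar\ell .\tag{5}$$

Along the orbit $x_n=F^nx$ we solve the usual tangent equation forced by the model error,

$$v_0=\epsilon\eta,\qquad v_{n+1}=DF(x_n)v_n+G(x_n)-F(x_n).\tag{6}$$

Our expansion factor and its thresholded mean are

$$\log\mathcal E(x,L)=\big\langle\log(|v_L|/\epsilon)\big\rangle,\qquad \log X(L,\rho)=\mu\big(\min[\log\mathcal E-\rho,\,0]\big).\tag{7}$$

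No parameter is fitted. For $G=F$, $\log\mathcal E$ is the average of $\log|DF^L(x)\theta|$ over unit vectors $\theta$, so it depends only on the local exponents. Let $\Delta(L,\rho)=\log\chi(L)-\log X(L,\rho)$.

Our main result says that, apart from a small model error term, the law is inaccurate only to the extent that expansion factors lie near the threshold.

**Theorem 1.** *Under (H1) and (H2), for all $L\ge0$,*

$$|\Delta(L,\rho)|\le C\,\mu\big(e^{-\kappa|S_L-\rho|}\big)+C\delta^\kappa .\tag{8}$$

*For $G=F$, we have $\sup_L|\Delta|\to0$ as $\rho\to\infty$ for every admissible noise if and only if $\sup_L\mu(|S_L-\rho|\le1)\to0$.*

On a hyperbolic attractor more can be said. Let $\lambda_1=\mu(S_1)$ and $\sigma^2=\lim L^{-1}\operatorname{Var}S_L$. Let $I$ be the Legendre transform of $P(q)=\lim L^{-1}\log\mu(e^{qS_L})$, and let $\phi_L$ be the Gaussian density with mean $L\lambda_1$ and variance $L\sigma^2$. The attractor is *nonlattice* if there are no real $t\ne0$ and $\alpha$ such that $tS_n(x)\in n\alpha+2\pi\mathbb Z$ whenever $F^nx=x$.

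The correction to the law involves the natural parametrization of unstable curves [5],

$$W_z(v)=\lim_{m\to\infty}W_z^m(v),\qquad W^m_z(v)=F^m\big(F^{-m}z+DF^{-m}(z)v\big),\quad v\in E^u_z .$$

From it we form the saturation profile

$$\gamma(z,s)=\tfrac12\sum_\pm\log\big|W_z(\pm e^{s+\bar\ell}u_z)-z\big|-\bar\ell,\qquad \Gamma(s)=\int\gamma(z,s)\,d\mu(z).$$

**Theorem 2.** *Let $\mathcal A$ be hyperbolic and let $\rho\to\infty$.*

*(a) If two periodic orbits have different largest exponents, then $\sigma>0$ and $\sup_L|\Delta|\le C\rho^{-1/2}$. For $G=F$ and some admissible noise, this supremum is not $o(\rho^{-1/2})$. If instead all periodic orbits have the same largest exponent, then for $G=F$ and some admissible noise it does not tend to zero.*

*(b) Let $G=F$ and $\sigma>0$. There is $c_0>0$ such that, for $L\lambda_1\le(1+c_0)\rho$,*

$$\left|\frac{\log\chi(L)}{\log X(L,\rho)}-1\right|\le\frac C\rho+C\Big(\frac{L\lambda_1}{\rho}-1\Big)_+^2 .\tag{9}$$

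*For $\rho\le L\lambda_1\le(1+c_0)\rho$,*

$$-\log\chi(L)=\exp\big[-L\,I(\rho/L)+O(\log\rho)\big].\tag{10}$$

*(c) Let $G=F$ and let $\mathcal A$ be nonlattice. Uniformly in $L\ge1$,*

$$\log\chi(L)=\log X(L,\rho)+\Theta\,\phi_L(\rho)+o(\rho^{-1/2}),\tag{11}$$

*where, with $\eta_1$ one Cartesian component of $\eta$,*

$$\Theta=\lim_{T\to\infty}\int_{-\infty}^T\big[\Gamma(s)-\min(s,0)\big]ds+\sum_{k\ge1}\mu\big(S_1\cdot U\circ F^k\big)-\tfrac12\operatorname{Var}\log|\eta_1|.\tag{12}$$

The three terms of $\Theta$ come from the folding of unstable curves, from the correlation between past stretching and present position, and from the spread of the initial error along the unstable direction.

We turn to the proof of Theorem 1. The singularity of the logarithm is handled by truncation. Suppose a bounded random variable $D\ge0$ satisfies $\Pr(D\le\tau)\le C\tau$ for all $\tau>0$. Then

$$0\le\mathbb E\log\max(D,\tau)-\mathbb E\log D=\int_0^\tau\Pr(D\le t)\,\frac{dt}t\le C\tau.\tag{13}$$

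If $D$ and $D'$ both have this property and $|D-D'|\le h$, the choice $\tau=h^{1/2}$ gives

$$|\mathbb E\log D-\mathbb E\log D'|\le Ch^{1/2}.\tag{14}$$

**Lemma 1.** *Let $c$ be a $K$-curve of length $l$. With constants depending on $K$:*

*(i) $G^nc$ is a $K'$-curve of length at least $C^{-1}e^{an}l$, with $K'$ independent of $n$.*

*(ii) The fraction of parameters for which $c(t)$ lies in a given ball of radius $\tau$ is at most $C\tau/\min(l,1)$. The $\mu$-measure of such a ball is at most $C\tau$.*

*(iii) If $l\ge l_0$ and $z\in N$, then $\big|\operatorname{av}_t\log|G^nc(t)-z|-V(z)\big|\le C(l_0)(e^{-\kappa n}+\delta^\kappa)$.*

*Proof.* (i) Let $c_n=G^nc$ and $J_n=|c_n'|$. The chain rule gives

$$c_n''=DG^n(c)\,c''+\sum_{j<n}DG^{n-j-1}(c_{j+1})\,D^2G(c_j)(c_j',c_j').$$

By (3), $\|DG^{n-j}(c_j)\|\le CJ_n/J_j$ and $J_j\le Ce^{-a(n-j)}J_n$. The second inequality gives the length bound. Together they give $|c_n''|\le CJ_n\sum_{j\le n}J_j\le K'J_n^2$.

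(ii) On a $K$-curve, both $\log|c'|$ and the unit tangent are $K$-Lipschitz in arclength. We may take $K\ge1$. Cut $c$ into arcs of equal length $l'$, with $\min(l,1/4K)\le l'\le1/2K$. On each arc the speed varies by a factor at most $e^{1/2}$, and every chord is at least half as long as its subarc. The part inside the ball therefore lies in a subarc of length at most $4\tau$, and its parameter fraction is at most $C\tau/l'$. The bound for $\mu$ follows by applying this to $F^nc$ and letting $n\to\infty$.

(iii) Let $m=\min(n,\lfloor\kappa_0\log(1/\delta)\rfloor)$, with $\kappa_0$ so small that $|G^m-F^m|\le C\delta^{1/2}$ on $N$. Take $m=n$ if $\delta=0$. Apply (4), for $m$ steps, to the curve $G^{n-m}c$ and the function $\log\max(|\cdot-z|,\tau)$. By (ii) and (13), the total error is at most $C(e^{-bm}+\delta^{1/2})/\tau+C\tau$. Choose $\tau^2=e^{-bm}+\delta^{1/2}$. ∎

Now fix $x\in\mathcal A$. Let $y_n(\eta)=G^n(x+\epsilon\eta)-x_n$ be the true error, and let $r_n=\epsilon e^{S_n(x)}$ be its nominal size. By (2), for $j\le n$,

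$$\|DF^{n-j}(x_j)\|\le Cr_n/r_j,\qquad r_j\le Ce^{-a(n-j)}r_n.$$

Summing the forcing terms in (6) therefore gives, for every $n$,

$$|v_n-\epsilon DF^n(x)\eta|\le C(\delta/\epsilon)\,r_n.\tag{15}$$

**Lemma 2.** *There is $r_*\in(0,1)$ such that, if $r_n\le r_*$ and $|\eta|\le3R$, then*

$$|y_n-v_n|\le Cr_n(r_n+\delta^{1/3}),\qquad \|D_\eta y_n\|\le Cr_n .$$

*Proof.* By (15), $|v_j|\le C_1r_j$ for a fixed $C_1$. Taylor's formula gives

$$y_{j+1}=DF(x_j)y_j+G(x_j)-F(x_j)+O\big((\delta^{1/2}+|y_j|)\,|y_j|\big).$$

Suppose $|y_j|\le(C_1+1)r_j$ for all $j<k$, where $k\le n$. Then

$$|y_k-v_k|\le C\sum_{j<k}\frac{r_k}{r_{j+1}}(\delta^{1/2}+r_j)\,r_j\le Cr_k(k\delta^{1/2}+r_k).$$

Since $r_k\le Cr_*$, we have $k\le C\log(1/\epsilon)$. Since $\delta\le B\epsilon$, it follows that $k\delta^{1/2}\le C\delta^{1/3}$. For small $r_*$ and $\epsilon$ the right side is at most $r_k$, which closes the induction. The same induction applies to $D_\eta y_{j+1}=[DF(x_j)+O(\delta^{1/2}+|y_j|)]D_\eta y_j$. ∎

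**Lemma 3.** *Let $\Phi(x)=\langle\log|y_L|\rangle$. Then $|\log\mathcal E-S_L|\le C$, and*

$$|\Phi-\log(\epsilon\mathcal E)|\le C(r_L^{\kappa}+\delta^\kappa)\ \text{ if } r_L\le r_*,\qquad |\Phi-V(x_L)|\le C(r_L^{-\kappa}+\delta^\kappa)\ \text{ if } r_L>r_* .$$

*Proof.* Write $\eta=tu_x+w$, with $w\perp u_x$ and $|w|\le R$. For fixed $w$, the vector $v_L$ is affine in $t$, with slope of norm $r_L$. Hence $|v_L|/r_L$ is bounded and satisfies the hypothesis of (13). This proves the first claim.

Put $D(t)=|y_L(tu_x+w)|$. We shall show that

$$\big|\{t\in[-R,R]:D(t)\le\tau\min(r_L,1)\}\big|\le C\tau,\tag{16}$$

and, when $r_L>r_*$ and $|t_0|,|t_1|\le R$, that

$$\Big|\int_{t_0}^{t_1}\big[\log D(t)-V(x_L)\big]dt\Big|\le C(r_L^{-\kappa}+\delta^\kappa).\tag{17}$$

The segment $t\mapsto x+\epsilon(tu_x+w)$ is tangent to the cones, so all its images are $K'$-curves. Let $n\le L$ be the largest index with $r_n\le r_*$. Consider a parameter interval $[-2R,t]$ with $|t|\le R$. The values of $v_n$ at its ends differ by at least $Rr_n$. By Lemma 2, with $r_*$ decreased if necessary, its image at time $n$ has length at least $Rr_n/2$.

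If $n=L$, Lemma 1(ii) gives (16). Otherwise $r_n\ge r_*/C$, so the length stays bounded below at all later times, and (16) follows in the same way. In this case also $r_L\le e^{C(L-n)}$. Applying Lemma 1(iii) for $L-n$ steps to $[-2R,t_0]$ and $[-2R,t_1]$, and subtracting, gives (17).

For $r_L\le r_*$, apply (14) to $|y_L|/r_L$ and $|v_L|/r_L$, using (16) and Lemma 2. For $r_L>r_*$, integrate by parts in $t$ against the noise density and use (17). The variation of that density along each line is uniformly bounded, so integration over $w$ finishes the proof. ∎

A saturated forecast thus contributes $U(x_L)$ to (5). Although $\mu(U)=0$, the saturated forecasts are selected by the value of $S_L$, which is correlated with $x_L$. The next lemma bounds the resulting bias by a martingale decomposition in the manner of Gordin [6]. Let $\beta(s)=\min(s_+,1)$.

**Lemma 4.** *For all $n,m\ge0$,*

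$$\big|\mu\big(\beta(S_n-\rho)\,U\circ F^{n+m}\big)\big|\le Ce^{-\kappa m}\,\mu\big(e^{-\kappa|S_n-\rho|}\big).$$

*Proof.* Let $c:[0,1]\to\mathcal A$ be an unstable arc of length one. Define nested partitions $\mathcal P_i$ of $[0,1]$, starting from the trivial one. At step $i$, cut every interval whose image under $F^ic$ is longer than 2 into pieces whose images have length in $[1,2]$. By Lemma 1(i), the images at step $i$ are $K'$-curves with lengths in $[C^{-1},2]$. Let $\mathbb E$ denote integration over $[0,1]$, and $\mathbb E_i$ conditional expectation on $\mathcal P_i$.

Fix $k$, and put

$$f=U\circ F^{k+n+m}\circ c,\qquad T=S_n\circ F^k\circ c-\rho,\qquad g=\beta(T).$$

The function $U$ is Hölder by (14), and the mesh of $\mathcal P_i$ tends to zero, so $\mathbb E_if\to f$ uniformly. Orthogonality of martingale increments gives

$$\mathbb E(fg)-\mathbb Ef\,\mathbb Eg=\sum_{i\ge0}\mathbb E\big[(\mathbb E_{i+1}f-\mathbb E_if)(g-\mathbb E_ig)\big].$$

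Write $i=k+n+j$. Integrating Lemma 1(iii), with $G=F$, against $d\mu(z)$ shows that $|\mathbb E_if|\le Ce^{-\kappa(m-j)_+}$.

Next, $T+\rho=\log J_{k+n}-\log J_k$, where $J_i=|(F^ic)'|$. For $j\ge0$, an element of $\mathcal P_i$ has images of length at most $Ce^{-aj}$ at times $k$ and $k+n$. So $T$ oscillates on it by at most $Ce^{-aj}$. For $j<0$, dropping the last $\min(|j|,n)$ terms of $S_n$ shows that the oscillation is at most $C(1+|j|)$. Since $\beta$ is constant on each side of $[0,1]$,

$$|g-\mathbb E_ig|\le Ce^{-aj_+}\,\mathbf 1\{|T|\le C(1+j_-)\},\qquad j_\pm=\max(\pm j,0).$$

Summing over $j$ and reducing $\kappa$ bounds the covariance by $Ce^{-\kappa m}\,\mathbb Ee^{-\kappa|T|}$. Finally let $k\to\infty$. By (H2) each expectation converges to the corresponding $\mu$-average, and $\mathbb Ef\to0$. ∎

*Proof of Theorem 1.* Define the remainder $\mathcal R_L$ by

$$\Phi(x)-\bar\ell=\min(\log\mathcal E-\rho,0)+\beta(S_L-\rho)\,U(x_L)+\mathcal R_L(x).\tag{18}$$

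Note that $\log r_L=S_L-\rho+\bar\ell$. When $S_L-\rho$ is large and negative, the minimum equals $\log\mathcal E-\rho$ and $\beta=0$. When it is large and positive, the minimum vanishes and $\beta=1$. In between, every term is bounded. In all three cases Lemma 3 gives

$$|\mathcal R_L|\le C\big(e^{-\kappa|S_L-\rho|}+\delta^\kappa\big).\tag{19}$$

Averaging (18) and using Lemma 4 with $m=0$ proves (8).

Now let $G=F$ and $Q(\rho)=\sup_L\mu(|S_L-\rho|\le1)$. The right side of (8) is at most $C\sum_{k\in\mathbb Z}e^{-\kappa|k|}Q(\rho+k)$, which tends to zero if $Q$ does.

For the converse, let $\eta'=e^{\pm h}\eta$ with an independent fair sign. This noise is admissible and has the same $\mathcal E$ as $\eta$. Its value of $\log\chi$ at $\rho$ is the mean of the values for $\eta$ at $\rho\pm h$. The identity

$$\min(s,0)-\tfrac12\sum_\pm\min(s\pm h,0)=\tfrac12(h-|s|)_+$$

therefore yields

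$$\tfrac12\sum_\pm\Delta_\eta(L,\rho\pm h)-\Delta_{\eta'}(L,\rho)=\tfrac12\,\mu\big((h-|\log\mathcal E-\rho|)_+\big).\tag{20}$$

With $h=3+\sup|\log\mathcal E-S_L|$, the right side is at least $\mu(|S_L-\rho|\le1)$. So if the law is asymptotically exact for both noises, then $Q\to0$. ∎

For Theorem 2 we need three classical facts about the Hölder function $S_1$ on a hyperbolic attractor [4,7].

**(F1)** The following are equivalent: $\sigma=0$; all periodic orbits have the same largest exponent; $S_n-n\lambda_1$ is uniformly bounded.

**(F2)** There are functions $\tilde S_n$ with $|\tilde S_n-S_n|\le C$ such that $\mu(e^{z\tilde S_n})=a_n(z)e^{nP(z)}$ on a fixed complex disc about 0. Here $P$ and $a_n$ are analytic, the $a_n$ are uniformly bounded, $P(0)=0$, $P'(0)=\lambda_1$ and $P''(0)=\sigma^2$.

**(F3)** In the nonlattice case, for continuous $H$ of compact support and uniformly in $\rho$,

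$$\mu\big(H(x,F^Lx,S_L-\rho)\big)=\phi_L(\rho)\iiint H(x,z,s)\,d\mu(x)\,d\mu(z)\,ds+o(L^{-1/2}).$$

This is the mixing local limit theorem [7,8]. It is often stated for product test functions on a one-sided shift. The form above follows by absorbing a coboundary into $H$, shifting time, and approximating uniformly.

When $\sigma>0$, (F2) has the following consequence. For small $q\ge0$, let $\mu_q$ be the probability measure proportional to $e^{-q\tilde S_L}\mu$. Under $\mu_q$, the characteristic function of $\tilde S_L$ is $e^{L[P(-q+it)-P(-q)]}(1+O(|t|))$ for $|t|\le t_0$. Esseen's smoothing inequality [9] then shows that its distribution function is within $CL^{-1/2}$ of the Gaussian one with mean $LP'(-q)$ and variance $LP''(-q)$, uniformly in $q$. In particular,

$$\sup_s\mu_q(|S_L-s|\le1)\le CL^{-1/2}.\tag{21}$$

*Proof of Theorem 2(a).* Suppose $\sigma>0$. Call $L$ *short* if $L\max|S_1|\le\rho/2$. For short $L$ the right side of (8) is exponentially small in $\rho$. For all other $L$ it is at most $C\rho^{-1/2}$, by (21).

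For the lower bounds, Chebyshev's inequality and the pigeonhole principle give, for each $L$, a value $\rho=L\lambda_1+O(\sqrt L)$ with $\mu(|S_L-\rho|\le1)\ge C^{-1}L^{-1/2}$. If $\sigma=0$, (F1) gives instead a value $\rho=L\lambda_1+O(1)$ for which this probability is at least $C^{-1}$. By (20), at least one of $\eta,\eta'$ has the asserted discrepancy. ∎

*Proof of Theorem 2(b).* Let $Y=\rho-\tilde S_L$. By Lemma 3,

$$\mu\big((Y-C)_+\big)\le-\log X\le\mu\big((Y+C)_+\big).$$

If $L\lambda_1\le\rho$, the left side is at least $\sqrt\rho/C$. This is immediate for short $L$ and follows from the Gaussian approximation otherwise. Part (a) then gives (9).

If $\rho\le L\lambda_1\le(1+c_0)\rho$, we use Cramér's change of measure. Choose $q\ge0$ with $P'(-q)=\rho/L$, so that $q\le C(L\lambda_1/\rho-1)$. Take $c_0$ small enough that $q\le\kappa/2$. Then $d\mu=Me^{-qY}d\mu_q$, where

$$\log M=q\rho+LP(-q)+O(1)=-LI(\rho/L)+O(1).$$

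By (8) and (21),

$$|\Delta|\le CM\,\mu_q\big(e^{-\kappa|Y|/2}\big)\le CML^{-1/2}.$$

Put $h=\min(1/q,\sqrt L)$, which is large when $c_0$ is small and $\rho$ is large. The Gaussian approximation gives $\mu_q(h\le Y\le2h)\ge C^{-1}hL^{-1/2}$, and $e^{-qY}\ge e^{-2}$ on this event. Also $|Y|\le CL$ everywhere. Hence

$$C^{-1}Mh^2L^{-1/2}\le-\log X\le CML .$$

The relative error is thus at most $C/h^2$, which is (9). It is below $1/2$ for small $c_0$ and large $\rho$, so (10) follows too. ∎

*Proof of Theorem 2(c).* For short $L$, both $\Delta$ and $\phi_L(\rho)$ are exponentially small. We may therefore assume $L\ge\rho/C$. By (18),

$$\Delta=\mu\big(\beta(S_L-\rho)\,U\circ F^L\big)+\mu(\mathcal R_L).$$

Write $z=F^Lx$ and $s=S_L-\rho$. In the first term, fix $m$ and split

$$\beta(s)=\big[\beta(s)-\beta(s-S_m(F^{-m}z))\big]+\beta(S_{L-m}-\rho).$$

The bracket has compact support in $s$, and its integral over $s$ is $S_m(F^{-m}z)$. By (F3) it contributes

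$$\phi_L(\rho)\sum_{k=1}^m\mu(S_1\cdot U\circ F^k)+o(L^{-1/2}).$$

By Lemma 4 and (21), the rest contributes at most $Ce^{-\kappa m}(L-m)^{-1/2}$. The series converges because Hölder correlations decay exponentially [4]. Letting $L\to\infty$ and then $m\to\infty$ produces the second term of (12).

To evaluate $\mu(\mathcal R_L)$, we first compare the forecast with $W_z$. Suppose $r_L\le A$ and $|\eta|\le R$. Split $\eta=\eta^u+\eta^c$ along $E^u_x\oplus E^c_x$, and put $v=\epsilon DF^L(x)\eta^u$. Let $k=L-m\ge0$, with $m$ large enough that $r_k\le CAe^{-am}\le r_*$. By Lemma 2 and (2),

$$\big|F^k(x+\epsilon\eta)-x_k-\epsilon DF^k(x)\eta^u\big|\le Cr_k\big(r_k+e^{-ak}|\eta^c|\big).$$

On the ball of radius $Cr_k$ about $x_k$ we have $\|DF^m\|\le C_Ar_L/r_k$. Indeed, the derivative bound of Lemma 2, started at $x_k$, covers all but a number of final steps that is bounded in terms of $A$. Hence

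$$\big|F^L(x+\epsilon\eta)-W_z^m(v)\big|\le C_A\big(e^{-am}+e^{-a(L-m)}|\eta^c|\big).\tag{22}$$

For $\eta^c=0$ the first point is $W_z^L(v)$. So $W^m_z(v)$ is uniformly Cauchy for bounded $v$, and $W$ exists and is continuous. For general $\eta$, taking $m=\lfloor L/2\rfloor$ shows that $F^L(x+\epsilon\eta)-W_z(v)\to0$ uniformly.

Next we check that the integral in (12) converges. Fix $z$ and $r>0$, take $x=F^{-L}z$, $r_L=r$ and $w=0$, and let $L\to\infty$. Estimate (16) passes to the limit function $|W_z(rtu_z)-z|$, and by (14) so does (17). Lemma 2 gives $|W_z(v)-z|=|v|+O(|v|^2)$, so $\Gamma(s)-s=O(e^s)$ as $s\to-\infty$. For large $T$, use (17) with $r=e^{T+\bar\ell}$ and integrate by parts against $1/|t|$ on $e^{-h}\le|t|\le1$. This gives

$$\int_{T-h}^T\gamma(z,s)\,ds=hU(z)+O(e^{-\kappa T}),\qquad 0\le h\le1 .$$

Since $\mu(U)=0$, the primitive $\Pi(T)=\int_{-\infty}^T[\Gamma(s)-\min(s,0)]\,ds$ is bounded and has a limit $\Pi(\infty)$.

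Let $\pi_x$ be the projection $\eta\mapsto\eta^u$, and let $\theta$ be uniform on the unit sphere. Put

$$c_d=-\mathbb E\log|\theta_1|,\qquad \omega(x)=\log\|\pi_x\|-c_d,\qquad \xi=\log|\eta_1|+c_d .$$

Then $\langle\xi\rangle=0$, and $\xi$ is bounded above with finite variance. By isotropy $v$ is symmetric, and $\log|v|$ has the law of $\bar\ell+s+\omega(x)+\xi$. By (2) and (14), $\log\mathcal E=S_L+\omega(x)+o(1)$ uniformly in $x$. Applying (14) to (22) now gives $\mathcal R_L(x)=H(x,z,s)+o(1)$, uniformly for bounded $s$, where

$$H(x,z,s)=\big\langle\gamma(z,s+\omega(x)+\xi)\big\rangle-\min(s+\omega(x),0)-\beta(s)U(z).$$

The function $H$ is continuous, again by (14).

Let $\zeta_A$ equal 1 on $[-A,A]$ and fall linearly to 0 at $\pm(A+1)$. By (19), (21) and (F3), for each fixed $A$,

$$\mu(\mathcal R_L)=\phi_L(\rho)\iiint\zeta_A(s)H\,d\mu\,d\mu\,ds+O(e^{-\kappa A}L^{-1/2})+o(L^{-1/2}).$$

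Integration over $z$ removes the term in $U$. With $s'=s+\omega(x)$, it leaves

$$\big\langle\Pi'(s'+\xi)\big\rangle+\big\langle\min(s'+\xi,0)-\min(s',0)-\xi\,\mathbf 1_{s'<0}\big\rangle .$$

Integrate against $\zeta_A(s)\,ds$ and let $A\to\infty$. The first term tends to $\Pi(\infty)$, by integration by parts and bounded convergence. In the second, the expression inside the average is nonpositive and has integral $-\xi^2/2$, so the limit is $-\frac12\operatorname{Var}\xi$. These are the remaining two terms of (12). ∎

We can now assess the factor $E$ in (1), taking $G=F$. In two dimensions,

$$|\Lambda_1\cos t+i\Lambda_2\sin t|=\tfrac12\big|\Lambda_1+\Lambda_2+(\Lambda_1-\Lambda_2)e^{-2it}\big|.$$

The mean value property of $\log|\cdot|$ gives $\mathcal E=(\Lambda_1+\Lambda_2)/2=E$, an identity familiar from the theory of $SL(2,\mathbb R)$ cocycles [10]. For planar maps our theorems therefore apply to (1) exactly as written.

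In general $\Lambda_2/\Lambda_1\to0$ by (2), so

$$\log\mathcal E-\log E\longrightarrow\log d-c_d\qquad(L\to\infty).$$

Since $\theta_1^2$ has a beta distribution, $c_d=\frac12[\psi(d/2)-\psi(1/2)]$, with $\psi$ the digamma function. Thus $c_2=\log2$, $c_3=1$ and $c_{d+2}=c_d+1/d$. Because $\log(1+2/d)>1/d$ for $d\ge2$, the bias $\log d-c_d$ is positive for every $d\ge3$. It is only $\log3-1\approx0.099$ for $d=3$, but it grows like $\frac12\log d$.

Refitting the threshold cannot remove this bias. With threshold $\rho'=\rho+O(1)$, the discrepancy in (1) is $\rho'-\rho$ at $L=0$. At $L=\lfloor\sqrt\rho\rfloor$ it is $\rho'-\rho+\log d-c_d+o(1)$, by Theorem 1. These cannot both tend to zero.

The identification of prediction error with local exponents has two further limits. The first is model error. By (14) and (15), omitting the forcing from (6) changes $\log\mathcal E$ by at most $C(\delta/\epsilon)^{1/2}$. Local exponents alone therefore suffice once the initial noise dominates the model error. This agrees with the report in [1] that adding initial noise restored the fit for a local polynomial predictor. When the two errors are comparable, (7) still applies, provided the forcing is kept.

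The second is that (H2) cannot be replaced by exponential mixing of $\mu$. Let $F_2$ have a hyperbolic attractor with mean log distance $\bar\ell_2$. Take $F=F_2^k\times F_2$ with $k$ large, the product measure, and uniform noise in a ball. Then (H1) holds. One can choose $L(\epsilon)$ so that $r_L\to\infty$ uniformly while the error in the second factor tends uniformly to zero. At these times $\log X=0$. Yet Theorem 1 for the first factor, together with (14), gives $\log\chi\to\bar\ell_2-\bar\ell<0$. Such early saturation of fast variables is well known in multiscale systems [11].

Most error growth laws in meteorology are postulated scalar equations. They include those of Lorenz and of Dalcher and Kalnay [12], and the stochastic versions of Nicolis and of Bach, Crisan and Ghil [13]. Peña has recently examined when the logistic law follows from a model of spectral exchange [14]. Theorem 2(a) and the central limit theorem give a different shape for the geometric mean error when $\sigma>0$. If $(L\lambda_1-\rho)/(\sigma\sqrt L)\to y$, then

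$$\frac{\log\chi(L)}{\sigma\sqrt L}\longrightarrow-\mathbb E\,(Z-y)_+ ,$$

with $Z$ a standard Gaussian. The bend toward saturation thus widens like $\sqrt\rho$. An autonomous scalar ordinary differential equation with fixed coefficients cannot reproduce this, since changing its initial error only translates the curve in time.

That width is consistent with earlier physical arguments linking predictability to fluctuations of finite-time exponents [15]. Nicolis and Nicolis derived analytic expressions for the mean error and studied them for simple systems [16]. Finite-size and nonlinear local Lyapunov exponents [17] describe large errors by following the nonlinear separation itself. As far as we know, none of this work bounds the difference between the true error and a tangent-space formula through saturation, or identifies the correction (12).

Our proofs require a uniformly expanded direction, a smooth predictor, and initial noise at least comparable to the model error. The Ikeda map and the Lorenz flow examined in [1] are not known to satisfy (H1), and we claim no upper bound for them. The identity (20), however, holds on any attractor for which its terms are finite. On every such attractor, the fraction of expansion factors near the threshold limits the accuracy that the law can have for all noises. Whether this limit is attained without uniform expansion remains open.

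**References**

[1] M. B. Kennel, H. D. I. Abarbanel and J. J. Sidorowich, "Prediction errors and local Lyapunov exponents," arXiv:chao-dyn/9403001 (1994).

[2] M. W. Hirsch, C. C. Pugh and M. Shub, *Invariant Manifolds*, Lecture Notes in Math. 583 (1977); C. Bonatti, L. J. Díaz and M. Viana, *Dynamics Beyond Uniform Hyperbolicity* (Springer, 2005), Appendix B.

[3] D. Dolgopyat, Trans. Amer. Math. Soc. **356**, 1637 (2004); for an exposition see C. Liverani, arXiv:1810.05924.

[4] R. Bowen, *Equilibrium States and the Ergodic Theory of Anosov Diffeomorphisms*, Lecture Notes in Math. 470 (1975); W. Parry and M. Pollicott, Astérisque **187–188** (1990).

[5] This is the nonstationary linearization; see A. Katok and J. Lewis, Israel J. Math. **75**, 203 (1991).

[6] M. I. Gordin, Soviet Math. Dokl. **10**, 1174 (1969).

[7] Y. Guivarc'h and J. Hardy, Ann. Inst. H. Poincaré Probab. Statist. **24**, 73 (1988); H. Hennion and L. Hervé, Lecture Notes in Math. 1766 (2001).

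[8] D. Dolgopyat and P. Nándori, arXiv:1710.08568.

[9] W. Feller, *An Introduction to Probability Theory and Its Applications*, Vol. II, 2nd ed. (Wiley, 1971), Chapter XVI.

[10] A. Avila and J. Bochi, Israel J. Math. **131**, 125 (2002).

[11] G. Boffetta, P. Giuliani, G. Paladin and A. Vulpiani, arXiv:chao-dyn/9801030.

[12] E. N. Lorenz, Tellus **34**, 505 (1982); A. Dalcher and E. Kalnay, Tellus A **39**, 474 (1987).

[13] C. Nicolis, Q. J. R. Meteorol. Soc. **118**, 553 (1992); E. Bach, D. Crisan and M. Ghil, arXiv:2411.06623.

[14] M. Peña, arXiv:2608.26492 and arXiv:2610.34779.

[15] R. Benzi and G. F. Carnevale, J. Atmos. Sci. **46**, 3595 (1989); A. Crisanti, M. H. Jensen, A. Vulpiani and G. Paladin, Phys. Rev. Lett. **70**, 166 (1993).

[16] C. Nicolis and G. Nicolis, Phys. Rev. A **43**, 5720 (1991).

[17] E. Aurell, G. Boffetta, A. Crisanti, G. Paladin and A. Vulpiani, J. Phys. A **30**, 1 (1997); R. Ding and J. Li, Phys. Lett. A **364**, 396 (2007).
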